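\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Rq}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\un}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ps}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\step}[2]{\smallskip\noindent\underline{\textbf{Step #1}: #2}\ }
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{Im}
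\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Uniqueness of weak solutions of the BO equation]
{On the uniqueness of the Ginibre--Velo weak solutions of the Benjamin--Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study real distributional solutions $u\in L^\infty_tL^2_x$ of the Benjamin--Ono equation
\[
\p_tu=\p_x(|D|u-u^2),\qquad (t,x)\in(0,T)\times\R .
\]
We prove that such a solution is determined by its initial datum as soon as it belongs to $L^3_{\loc}$ in space and time. No bound on the local $L^3$ norms is required at spatial infinity. As a consequence, \emph{uniqueness} holds for every $L^2$ datum in the class $L^\infty_tL^2_x\cap L^2_tH^{1/2}_{\loc}$, where Ginibre--Velo and Tom constructed global weak solutions. The proof establishes the \emph{Lax equation} and G\'erard's \emph{explicit formula} directly for weak solutions.
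\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to prove the uniqueness of the weak solutions given by the local smoothing effect for the Benjamin--Ono equation on the line,
\begin{equation}\label{BO}\tag{BO}
\begin{cases}
\p_tu=\p_x(|D|u-u^2),\\
u(0,x)=u_0(x),\qquad x\in\R,
\end{cases}
\end{equation}
when $u_0$ is an arbitrary real function in $L^2(\R)$. Here $D=-i\p_x$, so that $|D|=\cH\p_x$, where $\cH=-i\operatorname{sgn}(D)$ is the Hilbert transform. We write $\Pi=\un_{(0,\infty)}(D)$ for the Szeg\H{o} projector, and
\[
L^2_+=\Pi L^2(\R),\qquad H^s_+=\Pi H^s(\R),\quad s\in\R .
\]
Every $f\in H^s_+$ extends holomorphically to $\C_+=\{\im z>0\}$ by
$f(z)=\frac1{2\pi}\int_0^\infty e^{iz\xi}\widehat f(\xi)\,d\xi$.

The equation was introduced by Benjamin \cite{Be67} and Ono \cite{On75} as a model of long internal waves in a deep fluid. It has a Lax pair \cite{BK79,Na79}, which we take in the form used by Killip--Laurens--Vi\c{s}an \cite{KLV24}. With $u_+=\Pi u$ and $u_-=\overline{u_+}$, it reads
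\begin{equation}\label{LP}
L_uf=Df-T_uf,\qquad P_uf=-i\p_x^2f-2u_+\p_xf-2\p_x\Pi(u_-f),
\end{equation}
where $T_uf=\Pi(uf)$ is the Toeplitz operator. Smooth solutions satisfy $\frac{d}{dt}L_u=[P_u,L_u]$.

The nonlinear term of \eqref{BO} is a distribution whenever $u$ is square integrable. This leads to the following notion.

\begin{defi}
A \emph{weak solution} on $[0,T]$ is a real function $u\in L^\infty((0,T);L^2(\R))$ which satisfies the equation in $\mathcal D'((0,T)\times\R)$.
\end{defi}

For a weak solution, $\p_tu\in L^\infty_tH^{-2}_x$. After a modification on a null set of times, which we always make, $u$ is thus Lipschitz from $[0,T]$ to $H^{-2}$ and weakly continuous from $[0,T]$ to $L^2$. This gives a meaning to $u_0=u(0)$.

There are two classical ways of solving \eqref{BO} in $L^2$. The first is by compactness. Using a local smoothing effect of Kato's type, Ginibre--Velo \cite{GV91} and Tom \cite{To90} proved that every real $u_0\in L^2$ is the initial datum of a global weak solution with
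\begin{equation}\label{GV}
u\in L^\infty((0,T);L^2(\R))\cap L^2((0,T);H^{1/2}_{\loc}(\R)),\qquad T>0 .
\end{equation}
This method gives no uniqueness.

The second relies on Tao's gauge transform \cite{Ta04}. Ionescu--Kenig \cite{IK07} proved that the flow of smooth solutions extends continuously to a flow $\cS(t)$ on real $L^2$; see also \cite{MP12,IT19}, and \cite{KLV24} for $H^s$, $s>-\frac12$. By Molinet--Pilod \cite[Theorem 1.1]{MP12}, applied to $2u(t,-x)$, the function $t\mapsto\cS(t)u_0$ is a weak solution and
\begin{equation}\label{L4}
\cS(\cdot)u_0\in\mathcal C([0,T];L^2(\R))\cap L^4((0,T)\times\R).
\end{equation}

For $L^2$ data, uniqueness is known among limits of smooth solutions \cite{IK07}. It is also known among weak solutions in $L^4((0,T)\times\R)$ whose gauge transform lies in the Bourgain space $X^{0,1/2}$ \cite{MP12}. The other available criteria require a positive number of derivatives on the whole line. Uniqueness holds in $L^\infty_tH^{1/2}_x$ by Burq--Planchon \cite{BP05}; in $L^\infty_tH^s_x\cap L^4_tW^{s,4}_x$ for $s>0$, and in $L^\infty_tH^s_x$ for $s>\frac14$, by \cite{MP12}; and in $\mathcal C_tH^s_x$ for $s>3-\sqrt{33/4}\approx0.128$ by Mosincat--Pilod \cite{MoP23}. None of these results covers the class \eqref{GV}, and to our knowledge uniqueness in this class has remained open.

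\subsection{Main results}\hfill

\noindent\textbf{Some notation.} We set $\ps fg=\int_\R f\bar g\,dx$, and use the same bracket for the duality between $H^{-1}_+$ and $H^1_+$. The norm of $L^p(\R)$ is $\|\cdot\|_p$. The space of real $L^2$ functions is $L^2_r$, and $H^\infty=\bigcap_sH^s$. A prime denotes $\p_x$.

\medskip
Our main result is a uniqueness criterion which is local and involves no derivative.

\begin{theorem}\label{main}
Let $u$ be a weak solution of \eqref{BO} on $[0,T]$ such that
\[
u\in L^3_{\loc}((0,T)\times\R).
\]
Then $u(t)=\cS(t)u_0$ for all $t\in[0,T]$. In particular, $u$ is determined by $u_0$, it belongs to $\mathcal C([0,T];L^2)$, and $\|u(t)\|_2=\|u_0\|_2$.
\end{theorem}

\begin{Rq}
The space $L^3_{t,x}$ is invariant under the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ of \eqref{BO}. The hypothesis allows the local $L^3$ norms to grow arbitrarily fast as $|x|\to\infty$ or $t\to0$. Compared with the $L^2$ criterion of \cite{MP12}, it drops the condition on the gauge transform and replaces $L^4$ by $L^3_{\loc}$.
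\end{Rq}

The answer for the class \eqref{GV} follows by interpolation.

\begin{corollary}\label{corGV}
For every $u_0\in L^2_r$ and $T>0$, the Cauchy problem \eqref{BO} has exactly one weak solution in the class \eqref{GV}, namely $\cS(t)u_0$. More generally, a weak solution coincides with $\cS(t)u_0$ if it belongs to one of the spaces
\[
L^1_{\loc}((0,T);H^{1/2}_{\loc}),\qquad
L^q_{\loc}((0,T);L^p_{\loc})\quad\text{with}\quad 3\le p\le\infty,\quad \tfrac1q+\tfrac2p\le1 .
\]
\end{corollary}

The proof never estimates the difference of two solutions. Instead, we compute each solution from its initial datum. For $z\in\C_+$ and $\kappa$ large, let
\begin{equation}\label{YK}
Y_zf=\frac{f-f(z)}{x-z},\qquad R_u(\kappa)=(L_u+\kappa)^{-1},\qquad K_u(\kappa)=\kappa-\kappa^2R_u(\kappa).
\end{equation}
The bounded operator $K_u(\kappa)$ is the Yosida approximation of $L_u$. Theorem~\ref{main} is part of the following characterization of the flow among all weak solutions.

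\begin{theorem}\label{char}
For a weak solution $u$ of \eqref{BO} on $[0,T]$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $u\in L^3_{\loc}((0,T)\times\R)$.
\item $u$ satisfies the resolvent Lax equation $\frac d{dt}R_u(\kappa)=[P_u,R_u(\kappa)]$, in the sense of Definition~\ref{defLax}.
\item For all $t\in[0,T]$ and $z\in\C_+$,
\begin{equation}\label{EF}
\Pi u(t,z)=\lim_{\kappa\to\infty}\Big[\big(\Id-2tK_{u_0}(\kappa)Y_z\big)^{-1}\Pi u_0\Big](z).
\end{equation}
\item $u(t)=\cS(t)u_0$ for all $t\in[0,T]$.
\end{enumerate}
\end{theorem}

\begin{Rq}
Let $X^*$ be the adjoint of the multiplication by $x$ on $L^2_+$, and let $I_+(f)=\widehat f(0^+)$. Then $Y_z=(X^*-z)^{-1}$ and $2i\pi f(z)=I_+(Y_zf)$. So \eqref{EF} is a regularized form of G\'erard's formula \cite{Ge23},
\[
\Pi u(t,z)=\frac1{2i\pi}I_+\big[(X^*-2tL_{u_0}-z)^{-1}\Pi u_0\big].
\]
Chen \cite{Ch24} extended it by density to $\cS(t)u_0$ for $u_0\in L^2_r$. An explicit formula was also used by Badreddine \cite{Ba24} to prove the uniqueness of $L^2$ limits of smooth solutions of the Calogero--Sutherland DNLS equation. In our situation $u$ is not known to be such a limit, so the formula has to be derived from the weak formulation. The implications (a)$\Rightarrow$(b)$\Rightarrow$(c), which contain the uniqueness, use no earlier result on the Cauchy problem.
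\end{Rq}

There are two difficulties.
\begin{enumerate}[I.]
\item A regularization of $u$ solves \eqref{BO} up to an error, as in the argument of Constantin--E--Titi for the Euler equation \cite{CET94}. The effect of this error on $R_u(\kappa)$ is cubic in $u$ and contains no derivative, which explains the exponent $3$. However, $R_u(\kappa)$ is nonlocal, while the hypothesis is only local. We therefore truncate $u$ by a paraproduct \cite{Bo81} with $\un_{[-\rho,\rho]}$. The errors created near $\pm\rho$ turn out to be controlled, on average in $\rho$, by the $L^2$ norm alone.
\item The proof of the formula in \cite{Ge23} uses the unitary propagator of the Lax pair, which is not available for a weak solution. We replace it by a scalar quantity that joins $\Pi u(t,z)$ to the right-hand side of \eqref{EF}, and whose time derivative tends to $0$ as $\kappa\to\infty$.
\end{enumerate}

\subsection{Other related equations}
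For the Korteweg--de Vries equation, weak $L^2$ solutions were constructed by Kato \cite{Ka83}, and their uniqueness was proved by Zhou \cite{Zh97} with Bourgain spaces. At negative regularity, Killip--Murphy--Vi\c{s}an \cite{KMV20} select solutions of KdV by requiring that the diagonal Green's function of the Lax operator obey its evolution equation; see also Ouyang \cite{Ou26}. Condition (b) is an analogue of this requirement. In the opposite direction, Gismondi--Ma--Pathak--Radu \cite{GMPR26} use convex integration to construct non-unique singular weak solutions of periodic generalized KdV and Benjamin--Ono equations.

\subsection{Outline of the paper}
Section~\ref{sLax} collects the properties of the Lax pair and measures the effect of a source term on the resolvent. Section~\ref{sExt} proves the Lax equation for weak solutions in $L^3_{\loc}$. Section~\ref{sEF} deduces the conservation of the $L^2$ norm and the explicit formula. The main results are proved in Section~\ref{sProof}, and Section~\ref{sFinal} lists some questions.

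\section{The Lax pair structure}\label{sLax}

It is convenient to let the operators act on constants as well. Set
\[
\cE=\C\oplus H^1_+\subset L^\infty(\R).
\]
For $u\in L^2_r$, formulas \eqref{LP} define bounded operators $L_u:\cE\to L^2_+$ and $P_u:\cE\to H^{-1}_+$, since $u_+f'\in L^1\subset H^{-1}$. Both are continuous affine functions of $u\in L^2_r$. Moreover,
\[
L_u1=-u_+,\qquad P_u1=0,\qquad \ps{P_uf}{g}=-\ps{f}{P_ug}\quad\text{for }f,g\in H^1_+ .
\]
The next identity is the known Lax pair identity. We check it for completeness.

\begin{prop}[The Lax pair]\label{pLax}
Let $v\in H^\infty$ be real. On $\C\oplus H^\infty_+$,
\[
[P_v,L_v]=-T_{\p_x(|D|v-v^2)} .
\]
\end{prop}

\begin{proof}
On the constant $1$, the left-hand side gives
\[
-P_vv_+=iv_+''+\p_x\big(v_+^2+2\Pi(v_-v_+)\big)=-\Pi\p_x(|D|v-v^2).
\]
On $H^\infty_+$, put $A=T_{v_+}$ and $B=T_{v_-}$, and let $A_j,B_j$ be the Toeplitz operators with symbols $\p_x^jv_+,\p_x^jv_-$. Then $L_v=-i\p_x-A-B$ and $P_v=-i\p_x^2-2A\p_x-2\p_xB$. The part of $[P_v,L_v]$ that is linear in $v$ is
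\[
i(A_2+2A_1\p_x+2\p_xB_1-B_2)-2i(A_1\p_x+\p_xB_1)=iA_2-iB_2=-T_{\p_x|D|v}.
\]
Since $BA=T_{v_-v_+}$, the quadratic part is
\[
2[A\p_x+\p_xB,A+B]=2\big(AA_1+B_1B+[\p_x,BA]\big)=T_{\p_x(v^2)}.\qedhere
\]
\end{proof}

\subsection{The resolvent of the Lax operator}
Let $u\in L^2_r$ with $\|u\|_2\le M$, and let $\kappa\ge1+M^2$. By the Cauchy--Schwarz inequality on the Fourier side,
\[
\|T_uf\|_2\le M\|f\|_\infty\le\frac{M}{\sqrt{2\pi\kappa}}\|(D+\kappa)f\|_2\le\frac12\|(D+\kappa)f\|_2,\qquad f\in H^1_+ .
\]
Hence $L_u$ is self-adjoint on $L^2_+$ with domain $H^1_+$. A Neumann series shows that $R_u=R_u(\kappa)$ exists and satisfies
\begin{equation}\label{Rbound}
\|R_u\|_{L^2_+\to H^1_+}\le2,\qquad\|\kappa R_u\|_{L^2_+\to L^2_+}\le2 .
\end{equation}
By duality, $R_u$ extends to a bounded map $H^{-1}_+\to L^2_+$. Since $\Id-\kappa R_u=R_uL_u$ on $H^1_+$,
\begin{equation}\label{strong}
\kappa R_u(\kappa)\longrightarrow\Id\quad\text{strongly on }L^2_+\text{ as }\kappa\to\infty .
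\end{equation}

As in \cite{KLV24}, we introduce
\[
m_u=m_u(\kappa):=R_u(\kappa)u_+\in H^1_+ .
\]
We have $(L_u+\kappa)(1+m_u)=\kappa$, so we extend $R_u$ to $\cE$ by $R_u1:=(1+m_u)/\kappa$. Then $(L_u+\kappa)R_uf=f$ for all $f\in\cE$. If also $\|v\|_2\le M$, the function $(R_u-R_v)f$ belongs to $H^1_+$, and applying $L_u+\kappa$ to it gives
\begin{equation}\label{resid}
(R_u-R_v)f=R_uT_{u-v}R_vf,\qquad f\in\cE .
\end{equation}
The same identity holds on $L^2_+$. Thus $R_u$ is a Lipschitz function of $u$ on the ball $\|u\|_2\le M$, as an operator $L^2_+\to H^1_+$, $H^{-1}_+\to L^2_+$ or $\cE\to\cE$.

\begin{lemma}\label{weakcont}
Let $u_n\rightharpoonup u$ in $L^2_r$, with $\|u_n\|_2\le M$. Then $\ps{(R_u-R_{u_n})f}{g}\to0$ for all $f\in\cE$ and $g\in H^1_+$.
\end{lemma}

\begin{proof}
By \eqref{resid}, this quantity equals $\int(u-u_n)\,R_{u_n}f\;\overline{R_ug}\,dx$. The functions $R_{u_n}f\;\overline{R_ug}$ are bounded in $H^1$ and dominated by $C|R_ug|$. They therefore form a relatively compact subset of $L^2$.
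\end{proof}

By \eqref{resid}, the gradient with respect to $v$ of a matrix element of $R_v$ is the function
\begin{equation}\label{defc}
c=R_vf\;\overline{R_vg}.
\end{equation}
The next lemma isolates the rough part of its derivative.

\begin{lemma}\label{structure}
Let $v\in L^2_r$, $\|v\|_2\le M$, $f\in\cE$ and $g\in H^1_+$. Then
\[
c'=-c\,\cH v+q,\qquad\text{with}\qquad\|c\|_{H^1}+\|q\|_{H^{1/2}}\le C(M,\kappa,f,g).
\]
\end{lemma}

\begin{proof}
Let $a=R_vf$ and $b=R_vg$. The equation $(L_v+\kappa)a=f$ reads
\[
a'=iv_+a+\alpha,\qquad\alpha=i\Pi(v_-a)+i(f-\kappa a).
\]
The constant parts of $f$ and $\kappa a$ agree, so $f-\kappa a$ is bounded in $H^1$. If $a_0$ is the $H^1_+$ part of $a$, then $h:=\Pi(v_-a)=\Pi(v_-a_0)$ satisfies
\[
|\widehat h(\xi)|^2\lesssim M^2\int_\xi^\infty|\widehat{a_0}(\eta)|^2\,d\eta,\qquad\xi>0 .
\]
Multiplying by $1+\xi$ and integrating, we get $\|h\|_{H^{1/2}}\lesssim M\|a_0\|_{H^1}$. So $\alpha$ is bounded in $H^{1/2}$. In the same way, $b'=iv_+b+\beta$ with $\beta$ bounded in $H^{1/2}$. Hence
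\[
c'=i(v_+-v_-)c+\alpha\bar b+a\bar\beta .
\]
It remains to note that $i(v_+-v_-)=-\cH v$, and that multiplication by an $H^1$ function is bounded on $H^{1/2}$ and on $H^1$.
\end{proof}

\subsection{The Lax equation with a source term}
For $f\in\cE$ and $g\in H^1_+$, set
\begin{equation}\label{defG}
G(v)=\ps{P_vR_vf}{g}-\ps{P_vf}{R_vg}.
\end{equation}
This is a bounded continuous function on the ball $\|v\|_2\le M$ of $L^2_r$.

\begin{lemma}\label{forced}
Let $I=[t_1,t_2]$. Let $v$ be real and Lipschitz from $I$ to $H^s$ for every $s$, with $\|v(t)\|_2\le M$. Assume that
\[
\p_tv=\p_x(|D|v-v^2+r),\qquad r\in L^\infty(I;H^1).
\]
Then, with $c$ given by \eqref{defc},
\begin{equation}\label{eforced}
\ps{(R_{v(t_2)}-R_{v(t_1)})f}{g}=\int_IG(v(t))\,dt-\int_I\!\int_\R r\,c'\,dx\,dt .
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $f\in\C\oplus H^\infty_+$ and $g\in H^\infty_+$. Then $a=R_vf$ and $b=R_vg$ belong to the same spaces as $f$ and $g$. By \eqref{resid}, the left-hand side is a Lipschitz function of $t_2$, with derivative $\int c\,\p_tv\,dx$ almost everywhere. By Proposition~\ref{pLax},
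\[
\int c\,\p_x(|D|v-v^2)\,dx=-\ps{[P_v,L_v+\kappa]a}{b}=\ps{P_va}{g}-\ps{P_vf}{b}=G(v).
\]
An integration by parts in the term containing $r$ gives \eqref{eforced}.
\end{proof}

\section{Extension of the Lax equation to weak solutions}\label{sExt}

\begin{defi}\label{defLax}
A weak solution $u$ \emph{satisfies the resolvent Lax equation} if, for all sufficiently large $\kappa$,
\begin{equation}\label{wLax}
\ps{(R_{u(t_2)}-R_{u(t_1)})f}{g}=\int_{t_1}^{t_2}G(u(t))\,dt
\end{equation}
for every $f\in\cE$, $g\in H^1_+$ and $0\le t_1\le t_2\le T$, where $G$ is given by \eqref{defG}.
\end{defi}

\begin{prop}\label{pweak}
Every weak solution in $L^3_{\loc}((0,T)\times\R)$ satisfies the resolvent Lax equation.
\end{prop}

The proof occupies this section. By Lemma~\ref{weakcont} and the weak continuity of $u$, it suffices to consider $I=[t_1,t_2]\subset(0,T)$. We put $M_0=\sup_t\|u(t)\|_2$.

\subsection{Truncation by a paraproduct}
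Fix an even real function $\chi\in\mathcal C_c^\infty(\R)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let
\[
S_k=\chi(2^{-k}D),\qquad\Delta_0=S_0,\qquad\Delta_k=S_k-S_{k-1}\quad(k\ge1).
\]
For $\rho>0$ and $k\ge1$, set
\[
\Omega=[-\rho,\rho],\qquad\varphi_k=S_{k-3}\un_\Omega,\qquad U_k=\p_x^{-1}\Delta_ku .
\]
Given an integer $J\ge1$, our approximation of $u$ is
\[
v=\sum_{k=0}^Jv_k,\qquad v_0=\Delta_0u,\qquad v_k=(\varphi_kU_k)'\quad(k\ge1).
\]
It is real, and Lipschitz in time with values in every $H^s$.

The spectrum of $U_k$ lies in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$, and that of $\varphi_k$ in $\{|\xi|\le2^{k-2}\}$. Hence $\varphi_kU_k$ has its spectrum in
\[
\Gamma_k=\{2^{k-2}\le|\xi|\le2^{k+2}\}.
\]
Multiplication by $\varphi_k$ does not change the sign of any frequency of $U_k$, so $\cH(\varphi_kU_k)=\varphi_k\cH U_k$.

Let $\cA=\Delta_0+\sum_{k=1}^J\varphi_k\Delta_k$. The equation for $u$ gives $\p_tv=\p_x\cA(|D|u-u^2)$. Therefore $v$ satisfies the equation of Lemma~\ref{forced} with $r=\cA|D|u-|D|v+v^2-\cA(u^2)$, that is,
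\begin{equation}\label{defr}
r=\sum_{k=1}^Jr_k+r^{\rm nl},\qquad r_k=-2\varphi_k'\cH U_k'-\varphi_k''\cH U_k,\qquad r^{\rm nl}=v^2-\cA(u^2).
\end{equation}
The spectrum of $r_k$ also lies in $\Gamma_k$.

To estimate these functions, we introduce the weights
\[
\omega_k(\rho,x)=\big(1+2^k\big||x|-\rho\big|\big)^{-2}.
\]
Since the kernel of $S_0$ is a Schwartz function of integral $1$,
\[
|\varphi_k-\un_\Omega|+2^{-k}|\varphi_k'|+2^{-2k}|\varphi_k''|\lesssim\omega_k .
\]
We shall gain from integrating in $\rho$, through the bound
\begin{equation}\label{average}
\sup_{x\in\R}\int_0^\infty\omega_k(\rho,x)^p\,d\rho\lesssim2^{-k},\qquad p\ge1 .
\end{equation}
We also use the following majorants, which depend neither on $\rho$ nor on $J$:
\[
n_0=|\Delta_0u|+|\cH\Delta_0u|,\qquad n_k=|U_k'|+|\cH U_k'|+2^k\big(|U_k|+|\cH U_k|\big).
\]
By Bernstein's inequality,
\begin{equation}\label{Bern}
\|n_k\|_p\lesssim2^{k(\frac12-\frac1p)}\|\Delta_ku\|_2\quad(p\ge2),\qquad
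\|\Delta_k(u^2)\|_p\lesssim2^{k(1-\frac1p)}M_0^2\quad(p\ge1).
\end{equation}
For $k\ge1$ we have the pointwise bounds
\begin{equation}\label{point}
|v_k-\un_\Omega\Delta_ku|+|\cH v_k-\un_\Omega\cH\Delta_ku|+2^{-k}|r_k|\lesssim\omega_kn_k .
\end{equation}

In particular $|v_k|+|\cH v_k|\lesssim n_k$ for all $k\ge0$. By almost orthogonality, $\|v(t)\|_2\le C_0M_0$ for an absolute constant $C_0\ge1$, and
\[
\|v(t)-u(t)\|_2^2\lesssim\sum_{k\ge1}\|(\omega_k+\un_{\Omega^c})n_k\|_2^2+\sum_{k>J}\|\Delta_ku\|_2^2 .
\]
By dominated convergence,
\begin{equation}\label{conv}
v(t)\longrightarrow u(t)\ \text{ in }L^2\ \text{ as }\min(\rho,J)\to\infty,\qquad\text{for every }t\in I .
\end{equation}

We now fix $\kappa\ge1+(C_0M_0)^2$, $f\in\cE$ and $g\in H^1_+$. Let $c$ and $q$ be the functions associated with $v(t)$ by Lemma~\ref{structure}. In the rest of this section, implicit constants may depend on $M_0,T,\kappa,f,g$, but not on $t,\rho,J$.

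\subsection{The dispersive error}

\begin{lemma}\label{lin}
There is a function $\Theta(t,\rho)\ge0$, independent of $J$, such that
\[
\int_0^\infty\Theta(t,\rho)\,d\rho\lesssim1,\qquad\Big|\sum_{k=1}^J\int r_k\,c'\,dx\Big|\lesssim\Theta+\Theta^{1/2}.
\]
\end{lemma}

\begin{proof}
Define
\[
\Theta=\sum_{k\ge1}\ \sum_{j\ge0,\ |j-k|\le4}2^k\int\omega_k\,n_j^2\,dx .
\]
By \eqref{average} and \eqref{Bern}, $\int_0^\infty\Theta\,d\rho\lesssim\sum_j\|n_j\|_2^2\lesssim1$. Put $\varepsilon_k=2^{-k/2}\|r_k\|_2$. By \eqref{point}, $\sum_k\varepsilon_k^2\lesssim\Theta$.

We use $c'=q-c\sum_{j=0}^J\cH v_j$. Since $r_k$ has its spectrum in $\Gamma_k$,
\[
\Big|\sum_k\int r_k\,q\,dx\Big|\le\Big\|\sum_kr_k\Big\|_{H^{-1/2}}\|q\|_{H^{1/2}}\lesssim\Theta^{1/2}.
\]
It remains to sum the terms $I_{jk}=|\int c\,r_k\,\cH v_j\,dx|$. Near the diagonal, \eqref{point} gives
\[
\sum_{|j-k|\le4}I_{jk}\lesssim\|c\|_\infty\sum_{|j-k|\le4}2^k\int\omega_kn_kn_j\,dx\lesssim\Theta .
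\]
Now let $|j-k|\ge5$ and $l=\max(j,k)$. The product $r_k\cH v_j$ has its spectrum in the set $\widetilde\Gamma_l=\{2^{l-3}\le|\xi|\le2^{l+3}\}$. Estimating the factor of lower frequency in $L^\infty$, we get
\[
\|r_k\cH v_j\|_2\lesssim2^{\min(j,k)/2}\,2^{k/2}\varepsilon_k .
\]
The numbers $\gamma_l=2^l\|\un_{\widetilde\Gamma_l}(D)c\|_2$ satisfy $\sum_l\gamma_l^2\lesssim\|c\|_{H^1}^2\lesssim1$. Thus
\[
\sum_{|j-k|\ge5}I_{jk}\lesssim\sum_{j<k}2^{(j-k)/2}\varepsilon_k\gamma_k+\sum_{j>k}2^{k-j}\varepsilon_k\gamma_j\lesssim\Theta^{1/2}.\qedhere
\]
\end{proof}

\subsection{The nonlinear error}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator in $x$. We define the following functions, all independent of $J$:
\[
\mu=\mathcal Mu+\mathcal M\cH u,\qquad e=\sum_{k\ge1}\omega_kn_k,\qquad e_*=\sum_{k\ge1}\omega_k|\Delta_k(u^2)|,\qquad\sigma=\mu e+e^2+e_* .
\]
The function $\mu$ does not depend on $\rho$, and $\|\mu(t)\|_2\lesssim1$.

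\begin{lemma}\label{bd}
The function $\Xi(t,\rho)=\int_\R(\sigma^{3/2}+\sigma\mu)\,dx$ satisfies $\int_0^\infty\Xi(t,\rho)\,d\rho\lesssim1$.
\end{lemma}

\begin{proof}
Fix $t$, and write $L^p_{\rho,x}$ for $L^p((0,\infty)\times\R)$. By \eqref{average}, $\|\omega_kh\|_{L^p_{\rho,x}}\lesssim2^{-k/p}\|h\|_p$ for every function $h$ of $x$. Together with \eqref{Bern}, this gives
\begin{align*}
\|e\|_{L^3_{\rho,x}}&\lesssim\sum_k2^{-k/3}\|n_k\|_3\lesssim\sum_k2^{-k/6},\\
\|\mu e+e_*\|_{L^{3/2}_{\rho,x}}&\lesssim\sum_k2^{-2k/3}\big(\|\mu\|_2\|n_k\|_6+\|\Delta_k(u^2)\|_{3/2}\big)\lesssim\sum_k2^{-k/3},\\
\|\mu^2e+\mu e_*\|_{L^1_{\rho,x}}&\lesssim\sum_k2^{-k}\big(\|\mu\|_2^2\|n_k\|_\infty+\|\mu\|_2\|\Delta_k(u^2)\|_2\big)\lesssim\sum_k2^{-k/2}.
\end{align*}
The first two lines bound $\sigma$ in $L^{3/2}_{\rho,x}$. By H\"older's inequality they also bound $\mu e^2=(\mu e)e$ in $L^1_{\rho,x}$. With the third line, $\sigma\mu$ is bounded in $L^1_{\rho,x}$.
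\end{proof}

So far we have used only the $L^2$ bound on $u$. The $L^3$ hypothesis enters in Step~3 below.

\begin{proof}[Proof of Proposition~\ref{pweak}]
Summing \eqref{point} in $k$, we find
\begin{equation}\label{split}
\begin{aligned}
v&=\un_\Omega S_Ju+\un_{\Omega^c}S_0u+O(e),\\
\cH v&=\un_\Omega S_J\cH u+\un_{\Omega^c}S_0\cH u+O(e).
\end{aligned}
\end{equation}
Similarly, $\cA(u^2)=\un_\Omega S_J(u^2)+\un_{\Omega^c}S_0(u^2)+O(e_*)$. Since $|S_ku|+|S_k\cH u|\lesssim\mu$ for all $k$, we obtain $r^{\rm nl}=r^{\rm in}+r^{\rm out}+r^{\rm bd}$, where
\[
r^{\rm in}=\un_\Omega\big((S_Ju)^2-S_J(u^2)\big),\qquad r^{\rm out}=\un_{\Omega^c}\big((S_0u)^2-S_0(u^2)\big),\qquad|r^{\rm bd}|\lesssim\sigma .
\]
Set $E(\rho)=\int_I(\Theta+\Xi)(t,\rho)\,dt$. By Lemmas~\ref{lin} and \ref{bd}, $E\in L^1(0,\infty)$.

\step{1}{The errors near $\pm\rho$.}
By Lemma~\ref{structure} and \eqref{split}, $|c'|\lesssim\mu+e+|q|$. We have $e\le\sigma^{1/2}$ and $\|q\|_3\lesssim\|q\|_{H^{1/2}}\lesssim1$. Hence $\int|r^{\rm bd}c'|\,dx\lesssim\Xi+\Xi^{2/3}$. Adding the bound of Lemma~\ref{lin} and using H\"older's inequality in time, we get
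\[
\Big|\int_I\!\int\Big(\sum_{k=1}^Jr_k+r^{\rm bd}\Big)c'\,dx\,dt\Big|\lesssim E(\rho)+E(\rho)^{1/2}.
\]

\step{2}{The exterior error.}
The function $(S_0u)^2-S_0(u^2)$ belongs to $L^\infty(I;L^2)$, and $\|c'\|_2\lesssim1$. By dominated convergence, $\int_I\int|r^{\rm out}c'|\,dx\,dt\to0$ as $\rho\to\infty$, uniformly in $J$.

\step{3}{The interior error.}
Fix $\rho$ with $E(\rho)<\infty$. Write $u=u^\flat+u^\sharp$, with $u^\flat=\un_{\{|x|\le\rho+1\}}u$. By hypothesis, $u^\flat\in L^3(I\times\R)$. Hence, as $J\to\infty$,
\[
S_Ju^\flat\to u^\flat\ \text{ in }L^3(I\times\R),\qquad S_J\big((u^\flat)^2\big)\to(u^\flat)^2\ \text{ in }L^{3/2}(I\times\R),
\]
and $S_J\cH u^\flat$ is bounded in $L^3(I\times\R)$.

The support of $u^\sharp$ is at distance at least $1$ from $\Omega$. The kernel of $S_J$, restricted to $\{|x|\ge1\}$, tends to $0$ in $L^2\cap L^\infty$. So $S_Ju^\sharp$ and $S_J((u^\sharp)^2)$ tend to $0$ uniformly on $I\times\Omega$. The kernel of $S_J\cH$ is $O(|x|^{-1})$ uniformly in $J$, so $S_J\cH u^\sharp$ is uniformly bounded on $I\times\Omega$.

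It follows that $r^{\rm in}\to0$ in $L^{3/2}(I\times\Omega)$, and that $S_J\cH u$ is bounded in $L^3(I\times\Omega)$. On $\Omega$, Lemma~\ref{structure} and \eqref{split} give $|c'|\lesssim|S_J\cH u|+e+|q|$, and $\int_I\int e^3\,dx\,dt\le E(\rho)$. Thus $c'$ is bounded in $L^3(I\times\Omega)$ as $J\to\infty$, and
\[
\lim_{J\to\infty}\int_I\!\int|r^{\rm in}c'|\,dx\,dt=0 .
\]

\step{4}{Passage to the limit.}
Since $E$ is integrable, there is a sequence $\rho_n\to\infty$ with $E(\rho_n)\le1/n$. By Step~3, we can choose $J_n\ge n$ so that the interior error for $(\rho_n,J_n)$ is at most $1/n$. Along this sequence, the last term of \eqref{eforced} tends to $0$. By \eqref{conv}, \eqref{resid} and dominated convergence, the other two terms converge to those of \eqref{wLax}.
\end{proof}

\section{The explicit formula for weak solutions}\label{sEF}

\subsection{Strong continuity and conservation of the $L^2$ norm}

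\begin{prop}\label{pcons}
Let $u$ be a weak solution which satisfies the resolvent Lax equation. Then $u\in\mathcal C([0,T];L^2)$ and $\|u(t)\|_2=\|u_0\|_2$. Moreover, for $\kappa$ large,
\begin{equation}\label{strongLax}
\frac d{dt}m_u(\kappa)=P_u\,m_u(\kappa),\qquad\frac d{dt}K_u(\kappa)=[P_u,K_u(\kappa)].
\end{equation}
Here $m_u(\kappa)\in\mathcal C([0,T];H^1_+)\cap\mathcal C^1([0,T];H^{-1}_+)$, and $K_u(\kappa)$ is of class $\mathcal C^1$ with values in the bounded operators $H^1_+\to H^{-1}_+$.
\end{prop}

\begin{proof}
Write $m(t)=m_{u(t)}(\kappa)$. Since $P_u1=0$, the choice $f=1$ in \eqref{wLax} gives
\[
m(t_2)-m(t_1)=\int_{t_1}^{t_2}P_um\,dt\quad\text{in }H^{-1}_+ .
\]
So $m$ is bounded in $H^1_+$ and Lipschitz in $H^{-1}_+$, hence continuous in $L^2_+$. The standard chain rule in $L^2_tH^1_+\cap H^1_tH^{-1}_+$ gives
\[
\frac d{dt}\|m\|_2^2=2\re\ps{P_um}{m}=0 .
\]
By \eqref{strong}, $\kappa m_{u(t)}(\kappa)\to\Pi u(t)$ in $L^2$ as $\kappa\to\infty$, for each $t$. Therefore $\|u(t)\|_2^2=2\|\Pi u(t)\|_2^2$ is constant.

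A weakly continuous function with constant norm is strongly continuous. So $P_{u(t)}$, $R_{u(t)}$ and $m(t)$ are norm continuous in $t$, in the spaces of Section~\ref{sLax}. The integrands above and in \eqref{wLax} are then continuous, which gives \eqref{strongLax}.
\end{proof}

\subsection{Commutator identities}
Fix $z\in\C_+$ and write $Y=Y_z$. Since $(x-z)^{-1}$ is orthogonal to $L^2_+$, the decomposition
\begin{equation}\label{orth}
\frac{\psi}{x-z}=Y\psi+\frac{\psi(z)}{x-z},\qquad\psi\in L^2_+,
\end{equation}
is orthogonal, and $Y$ is the Toeplitz operator with symbol $(x-z)^{-1}$. Thus $Y$ is bounded on every $H^s_+$. Toeplitz operators with antiholomorphic symbols multiply like their symbols. Hence $Y$ commutes with $T_{u_-}$, and
\begin{equation}\label{Yres}
Y_z-Y_\zeta=(z-\zeta)Y_zY_\zeta,\qquad z,\zeta\in\C_+ .
\end{equation}
From \eqref{orth} we also get
\begin{equation}\label{diss}
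-\im\ps{\psi}{Y\psi}=\im z\int_\R\frac{|\psi|^2}{|x-z|^2}\,dx=\im z\,\|Y\psi\|_2^2+\pi|\psi(z)|^2 .
\end{equation}
The next lemma is a resolvent version of the commutator identities of \cite{Ge23}.

\begin{lemma}\label{comm}
Let $u\in L^2_r$, $\psi\in H^1_+$ and $w=Y\psi$. Then
\begin{equation}\label{commL}
L_uw=Y\big(L_u\psi+iw+\psi(z)u_+\big).
\end{equation}
Moreover, the function $\Phi=P_u\psi-2L_uw\in H^{-1}_+$ satisfies
\begin{equation}\label{commP}
P_uw=Y\Phi,\qquad\Phi(z)=0 .
\end{equation}
\end{lemma}

\begin{proof}
By density we may assume that $u,\psi\in H^\infty$. Let $h=\Pi(u_-\psi)$, so that $\Pi(u_-w)=Yh$. Differentiating $(x-z)w=\psi-\psi(z)$ and $(x-z)Yh=h-h(z)$, we find
\[
(x-z)w'=\psi'-w,\qquad(x-z)w''=\psi''-2w',\qquad(x-z)(Yh)'=h'-Yh .
\]
We insert these relations in $L_uw=-iw'-u_+w-Yh$ and $P_uw=-iw''-2u_+w'-2(Yh)'$. This gives
\[
(x-z)L_uw=L_u\psi+iw+\psi(z)u_++h(z),\qquad(x-z)P_uw=P_u\psi-2L_uw .
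\]
Dividing the first identity by $x-z$ and applying $\Pi$ gives \eqref{commL}. The second identity shows that $\Phi/(x-z)=P_uw\in L^2_+$, and \eqref{commP} follows from \eqref{orth}.
\end{proof}

\subsection{The regularized formula}
In this subsection we fix $u\in L^2_r$ with $\|u\|_2\le M$, and $\tau\in\R$. For $\kappa\ge1+M^2$ we write $L=L_u$, $R=R_u(\kappa)$, $K=K_u(\kappa)$ and
\[
N_\kappa=\Id-2\tau KY .
\]
The operator $K$ is self-adjoint on $L^2_+$ and bounded on $H^{\pm1}_+$. On $H^1_+$ it commutes with $L$, and
\begin{equation}\label{LK}
K=\kappa RL,\qquad L-K=(\Id-\kappa R)L .
\end{equation}

\begin{lemma}\label{inv}
The operator $N_\kappa$ is invertible on $H^1_+$, on $L^2_+$ and on $H^{-1}_+$. For all $f\in L^2_+$,
\begin{equation}\label{unif}
\|YN_\kappa^{-1}f\|_2\le\frac{\|f\|_2}{\im z},\qquad|(N_\kappa^{-1}f)(z)|\le\frac{\|f\|_2}{\sqrt{4\pi\im z}} .
\end{equation}
\end{lemma}

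\begin{proof}
Let $\psi\in L^2_+$, $w=Y\psi$ and $f=N_\kappa\psi$. Since $\ps{Kw}{w}$ is real, \eqref{diss} gives
\[
\im z\,\|w\|_2^2+\pi|\psi(z)|^2=-\im\ps fw\le\|f\|_2\|w\|_2 .
\]
This yields the two bounds in \eqref{unif}, and also $\|\psi\|_2\le(1+2|\tau|\,\|K\|/\im z)\|f\|_2$. As $N_\kappa=\Id$ when $\tau=0$, the method of continuity shows that $N_\kappa$ is invertible on $L^2_+$.

Next, write $N_\kappa=N^0+2\tau\kappa^2RY$ with $N^0=\Id-2\tau\kappa Y_z$. By \eqref{Yres}, $N^0$ is invertible on every $H^s_+$, with inverse $\Id+2\tau\kappa Y_{z+2\tau\kappa}$. Hence $N_\kappa=N^0(\Id+Z)$, where $Z$ maps $H^{-1}_+$ into $L^2_+$ and $L^2_+$ into $H^1_+$. We know that $\Id+Z$ is invertible on $L^2_+$, and the mapping properties of $Z$ show that $\Id-(\Id+Z)^{-1}Z$ is an inverse on $H^{-1}_+$, and that $\Id-Z(\Id+Z)^{-1}$ is an inverse on $H^1_+$.
\end{proof}

\begin{lemma}\label{limit}
\begin{enumerate}[\rm(i)]
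\item For every $f\in L^2_+$, the limit
\[
\ell_{u,\tau,z}(f):=\lim_{\kappa\to\infty}(N_\kappa^{-1}f)(z)
\]
exists. It defines a bounded linear form on $L^2_+$.
\item Let $f\in H^1_+$ and $w_\kappa=YN_\kappa^{-1}f$. Then
\[
\|(L-K)w_\kappa\|_2\le C(M,z)\|f\|_{H^1},\qquad\lim_{\kappa\to\infty}\|(L-K)w_\kappa\|_2=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in H^1_+$. By Lemma~\ref{inv}, $\psi_\kappa=N_\kappa^{-1}f$ belongs to $H^1_+$.

\step{1}{A uniform bound.}
Applying $L$ to $\psi_\kappa=f+2\tau Kw_\kappa$ and using \eqref{commL}, we get
\[
Lw_\kappa=Y(2\tau KLw_\kappa+h_\kappa),\qquad h_\kappa:=Lf+iw_\kappa+\psi_\kappa(z)u_+ .
\]
So $\theta=2\tau KLw_\kappa+h_\kappa$ satisfies $Y\theta=Lw_\kappa$ and $N_\kappa\theta=h_\kappa$. In other words,
\begin{equation}\label{Lw}
Lw_\kappa=YN_\kappa^{-1}h_\kappa .
\end{equation}
By \eqref{unif}, $\|Lw_\kappa\|_2\le C(M,z)\|f\|_{H^1}$. The bound in (ii) follows from \eqref{LK} and \eqref{Rbound}.

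\step{2}{Proof of (i).}
By Step~1, $\psi_\kappa=f+2\tau\kappa RLw_\kappa$ is bounded in $L^2$. Along some sequence $\kappa\to\infty$ it converges weakly to a function $\psi$. Along this sequence $w_\kappa\rightharpoonup w:=Y\psi$. Since $Lw_\kappa$ is bounded and $L$ is self-adjoint, $w\in H^1_+$ and $Lw_\kappa\rightharpoonup Lw$. The operators $\kappa R$ are self-adjoint and tend strongly to $\Id$, so $\psi=f+2\tau Lw$.

Consequently, for every $\kappa$,
\[
N_\kappa(\psi-\psi_\kappa)=2\tau(L-K)w,
\]
and the right-hand side tends to $0$ in $L^2$ by \eqref{LK} and \eqref{strong}. By \eqref{unif}, $w_\kappa\to w$ in $L^2$ and $\psi_\kappa(z)\to\psi(z)$, now along the whole family. Since the bounds \eqref{unif} are uniform in $\kappa$, both convergences extend by density to all $f\in L^2_+$. This proves (i), and shows that $YN_\kappa^{-1}$ converges strongly on $L^2_+$.

\step{3}{End of the proof of (ii).}
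By Step~2, $h_\kappa$ converges in $L^2$. By \eqref{Lw}, so does $Lw_\kappa$. Therefore $(L-K)w_\kappa=(\Id-\kappa R)Lw_\kappa$ tends to $0$ in $L^2$.
\end{proof}

\begin{prop}[The explicit formula]\label{pEF}
Let $u$ be a weak solution which satisfies the resolvent Lax equation. Then
\[
\Pi u(t_*,z)=\ell_{u_0,t_*,z}(\Pi u_0),\qquad t_*\in[0,T],\quad z\in\C_+ .
\]
\end{prop}

\begin{proof}
Fix $\lambda$ large, and let $m(t)=m_{u(t)}(\lambda)$. For $\kappa$ large and $0\le t\le t_*$, set
\[
\tau=t_*-t,\qquad N(t)=\Id-2\tau K_{u(t)}(\kappa)Y,\qquad\psi(t)=N(t)^{-1}m(t),\qquad w(t)=Y\psi(t).
\]
We drop the subscript $u(t)$, and denote time derivatives by a dot.

By Proposition~\ref{pcons} and Lemma~\ref{inv}, $N(t)$ and $N(t)^{-1}$ are norm continuous on $H^1_+$ and on $H^{-1}_+$. Hence $\psi\in\mathcal C([0,t_*];H^1_+)$. Moreover, $N$ is of class $\mathcal C^1$ as an operator $H^1_+\to H^{-1}_+$. The identity
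\[
N(t)\big(\psi(s)-\psi(t)\big)=m(s)-m(t)-\big(N(s)-N(t)\big)\psi(s)
\]
then shows that $\psi\in\mathcal C^1([0,t_*];H^{-1}_+)$. By \eqref{strongLax},
\[
N\dot\psi=\dot m-\dot N\psi=Pm-2Kw+2\tau[P,K]w .
\]
We substitute $m=\psi-2\tau Kw$, and use \eqref{commP} with $\Phi=P\psi-2Lw$. This gives
\[
N\dot\psi=P\psi-2\tau KPw-2Kw=\Phi-2\tau KY\Phi+2(L-K)w=N\Phi+2(L-K)w .
\]
The operator $N$ is invertible on $H^{-1}_+$, the evaluation at $z$ is continuous on this space, and $\Phi(z)=0$. Therefore
\[
\frac d{dt}\psi(t,z)=2\big[N^{-1}(L-K)w\big](z).
\]
Since $\psi(t_*)=m(t_*)$, an integration in time and \eqref{unif} yield
\[
\big|m(t_*,z)-[N(0)^{-1}m(0)](z)\big|\le\frac1{\sqrt{\pi\im z}}\int_0^{t_*}\|(L-K)w\|_2\,dt .
\]
By Lemma~\ref{limit}(ii), the integrand is bounded uniformly in $t$ and $\kappa$, and tends to $0$ for each $t$ as $\kappa\to\infty$. Hence
\[
\big[m_{u(t_*)}(\lambda)\big](z)=\ell_{u_0,t_*,z}\big(m_{u_0}(\lambda)\big).
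\]
Finally we multiply by $\lambda$ and let $\lambda\to\infty$, using \eqref{strong} and the boundedness of $\ell_{u_0,t_*,z}$.
\end{proof}

\section{Proof of Theorems~\ref{main} and \ref{char} and of Corollary~\ref{corGV}}\label{sProof}

\begin{proof}[Proof of Theorem~\ref{char}]
Proposition~\ref{pweak} gives (a)$\Rightarrow$(b), and Proposition~\ref{pEF} gives (b)$\Rightarrow$(c). The implication (d)$\Rightarrow$(a) follows from \eqref{L4}. In particular, the weak solution $\cS(t)u_0$ satisfies (c). The right-hand side of \eqref{EF} depends only on $u_0$, $t$ and $z$, and $u(t)=2\re\Pi u(t)$. So any weak solution satisfying (c) coincides with $\cS(t)u_0$, which is (c)$\Rightarrow$(d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
This is the implication (a)$\Rightarrow$(d), together with Proposition~\ref{pcons}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corGV}]
Existence in the class \eqref{GV} is the theorem of Ginibre--Velo and Tom recalled in the introduction. Let $u$ be a weak solution and $\phi\in\mathcal C^\infty_c(\R)$. By the embedding $H^{1/6}\subset L^3$ and interpolation,
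\[
\|\phi u(t)\|_3^3\lesssim\|\phi u(t)\|_2^2\,\|\phi u(t)\|_{H^{1/2}} .
\]
For $3\le p\le\infty$ and $\frac1{q_0}+\frac2p=1$, H\"older's inequality gives
\[
\|\phi u(t)\|_3^3\le\|\phi u(t)\|_2^{3-q_0}\,\|\phi u(t)\|_p^{q_0}.
\]
The exponent $q$ of the statement satisfies $q\ge q_0$. Under any of the assumptions of the corollary, we thus have $u\in L^3_{\loc}((0,T)\times\R)$, and Theorem~\ref{main} applies.
\end{proof}

\section{Final remarks and open problems}\label{sFinal}

1. The exponent $3$ is the scale invariant one, but we do not claim that it is the smallest exponent for which Theorem~\ref{main} holds. It is used only in Step~3 of the proof of Proposition~\ref{pweak}, where no oscillation in time is exploited.

\smallskip
2. The flow $\cS(t)$ extends to $H^s(\R)$ for $-\frac12<s<0$ \cite{KLV24}. It would be interesting to know whether the resolvent Lax equation still characterizes its trajectories there. Our proof uses that $L_u$ has domain $H^1_+$, and this relies on $u\in L^2$.

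\smallskip
3. Weak solutions with local smoothing also exist for the dispersions $\p_x|D|^\alpha$, $1<\alpha<2$ \cite{GV91}. No Lax pair is known for these equations, so the present method says nothing about them.

\begin{thebibliography}{GMPR26}

\bibitem[Ba24]{Ba24} R. Badreddine, \emph{On the global well-posedness of the Calogero--Sutherland derivative nonlinear Schr\"odinger equation}, Pure Appl. Anal. 6 (2024).

\bibitem[Be67]{Be67} T. B. Benjamin, \emph{Internal waves of permanent form in fluids of great depth}, J. Fluid Mech. 29 (1967).

\bibitem[BK79]{BK79} T. L. Bock and M. D. Kruskal, \emph{A two-parameter Miura transformation of the Benjamin--Ono equation}, Phys. Lett. A 74 (1979).

\bibitem[Bo81]{Bo81} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ec. Norm. Sup\'er. 14 (1981).

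\bibitem[BP05]{BP05} N. Burq and F. Planchon, \emph{On well-posedness for the Benjamin--Ono equation}, arXiv:math/0509096.

\bibitem[Ch24]{Ch24} X. Chen, \emph{Explicit formula for the Benjamin--Ono equation with square integrable and real valued initial data and applications to the zero dispersion limit}, arXiv:2402.12898.

\bibitem[CET94]{CET94} P. Constantin, W. E and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994).

\bibitem[Ge23]{Ge23} P. G\'erard, \emph{An explicit formula for the Benjamin--Ono equation}, Tunis. J. Math. 5 (2023).

\bibitem[GV91]{GV91} J. Ginibre and G. Velo, \emph{Smoothing properties and existence of solutions for the generalized Benjamin--Ono equation}, J. Differential Equations 93 (1991).

\bibitem[GMPR26]{GMPR26} N. Gismondi, K. Ma, M. Pathak and A. F. Radu, \emph{Non-unique solutions to the periodic gKdV equation}, arXiv:2606.06916.

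\bibitem[IT19]{IT19} M. Ifrim and D. Tataru, \emph{Well-posedness and dispersive decay of small data solutions for the Benjamin--Ono equation}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

\bibitem[IK07]{IK07} A. D. Ionescu and C. E. Kenig, \emph{Global well-posedness of the Benjamin--Ono equation in low-regularity spaces}, J. Amer. Math. Soc. 20 (2007).

\bibitem[Ka83]{Ka83} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Adv. Math. Suppl. Stud. 8 (1983).

\bibitem[KLV24]{KLV24} R. Killip, T. Laurens and M. Vi\c{s}an, \emph{Sharp well-posedness for the Benjamin--Ono equation}, Invent. Math. 236 (2024).

\bibitem[KMV20]{KMV20} R. Killip, J. Murphy and M. Vi\c{s}an, \emph{Invariance of white noise for KdV on the line}, Invent. Math. 222 (2020).

\bibitem[MP12]{MP12} L. Molinet and D. Pilod, \emph{The Cauchy problem for the Benjamin--Ono equation in $L^2$ revisited}, Anal. PDE 5 (2012).

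\bibitem[MoP23]{MoP23} R. Mosincat and D. Pilod, \emph{Unconditional uniqueness for the Benjamin--Ono equation}, Pure Appl. Anal. 5 (2023); arXiv:2110.07017.

\bibitem[Na79]{Na79} A. Nakamura, \emph{B\"acklund transform and conservation laws of the Benjamin--Ono equation}, J. Phys. Soc. Japan 47 (1979).

\bibitem[On75]{On75} H. Ono, \emph{Algebraic solitary waves in stratified fluids}, J. Phys. Soc. Japan 39 (1975).

\bibitem[Ou26]{Ou26} Z. Ouyang, \emph{Unconditional uniqueness of KdV and mKdV Green solutions at low regularity}, arXiv:2611.09885.

\bibitem[Ta04]{Ta04} T. Tao, \emph{Global well-posedness of the Benjamin--Ono equation in $H^1(\R)$}, J. Hyperbolic Differ. Equ. 1 (2004).

\bibitem[To90]{To90} M. M. Tom, \emph{Smoothing properties of some weak solutions of the Benjamin--Ono equation}, Differential Integral Equations 3 (1990).

\bibitem[Zh97]{Zh97} Y. Zhou, \emph{Uniqueness of weak solution of the KdV equation}, Int. Math. Res. Not. (1997).

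\end{thebibliography}

\end{document}
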